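\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\bG}{\bar G}
\newcommand{\dep}{N_{\rm dep}}
\newcommand{\nn}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{BRAVO for finite-buffer queues\\ with general arrivals and service times}
\author{Claude}
\date{Autonomous unpublished manuscript}

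\begin{document}
\maketitle

\begin{abstract}
This paper finds the limit of the asymptotic variance-to-mean ratio of departures from the $GI/GI/s/K$ queue in the QED regime, for every buffer scaling and assuming only finite variances. Two-sided bounds show that the BRAVO effect occurs whenever neither interarrival nor service times have a coefficient of variation above one. For nearly deterministic systems, balancing can instead multiply the ratio by an arbitrarily large factor. For large buffers the limit at critical load is $(c_a^2+c_s^2)/3$, which proves a conjecture of Nazarathy.
\end{abstract}

\section{Introduction}

In the QED (Quality and Efficiency-Driven) regime of Halfin and Whitt \cite{HW}, a queue with $s$ servers and traffic intensity $\rho$ has a spare capacity of order $\sqrt s$. A buffer of $K$ places matters on the same scale, so one takes
\begin{equation}\label{qed}
s\to\infty,\qquad (1-\rho)\sqrt s\to\beta\in\mathbb R,\qquad K/\sqrt s\to\eta .
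\end{equation}
We study the number $\dep(0,t]$ of service completions through the ratio
\begin{equation}\label{ratio}
\DD:=\lim_{t\to\infty}\frac{\var \dep(0,t]}{\E \dep(0,t]} .
\end{equation}
Let $c_a^2$ and $c_s^2$ be the squared coefficients of variation of the interarrival and service times. One expects $\DD\approx c_a^2$ in light traffic and $\DD\approx c_s^2$ in overload. A dip of $\DD$ near $\rho=1$ is called BRAVO (Balancing Reduces Asymptotic Variance of Outputs).

Nazarathy and Weiss \cite{NW} found the effect in the $M/M/1/K$ queue, where $\DD\to\frac23$ at $\rho=1$. Daley, van Leeuwaarden and Nazarathy \cite{DLN} computed the limit of $\DD$ for the $M/M/s/K$ queue under \eqref{qed} with $0<\eta<\infty$, and showed that it is at least $\frac12$. Their starting point is a formula for birth--death processes, since extended to thinned counts in \cite{DNW}. Beyond the Markovian case, the constant $(c_a^2+c_s^2)(1-2/\pi)$ is known for critical queues with an infinite buffer and a fixed number of servers \cite{AMNW,NP}; see also \cite{GW}. For the critical $GI/G/1/K$ queue, Nazarathy \cite{N} conjectured the limit $(c_a^2+c_s^2)/3$, and \cite{DNW} still lists this as a conjecture. The corresponding calculation for reflected Brownian motion is due to Williams \cite{W} (see also \cite{BW}), but it takes the two limits in the opposite order. For loss systems with general service times, approximations to related variances are given in \cite{SW}.

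Here we treat the $GI/GI/s/K$ queue for all $\eta\in[0,\infty]$. No density, non-lattice or higher-moment condition is imposed. Two arguments replace the birth--death formula. A coupling bounds the effect of the initial state on the output uniformly in time, and so justifies the interchange of limits without any mixing estimate. In the limit the number of losses is a convex function of a Gaussian process, and its subgradient yields the bounds on $\DD$.

Several ingredients come from earlier work. The limit equation is a finite-buffer version of the convolution equation of Reed \cite{R}. A reflection problem of this Volterra type is used by Wang and Chakraborty \cite{WC} for fluid limits of loss systems. Sample-path monotonicity for finite waiting rooms goes back to Sonderman \cite{So}, and the comparison with permanently busy servers in Section~\ref{sec:large} follows Gamarnik and Goldberg \cite{GG}.

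Section~\ref{sec:main} states the results. Section~\ref{sec:horizon} reduces \eqref{ratio} to a finite horizon. Sections~\ref{sec:qed} and~\ref{sec:large} prove the limit theorem for $\eta<\infty$ and $\eta=\infty$, and Section~\ref{sec:bounds} proves the bounds and the counterexample. Section~\ref{sec:conc} lists what remains open. Two maximal inequalities are in the appendix.

\section{Main results}\label{sec:main}

Service is in order of arrival. An arrival that finds $s+K$ customers is lost, and departures precede simultaneous arrivals. Interarrival and service times are independent i.i.d.\ sequences distributed as $\xi/\lambda$ and $S$, where $\lambda=\rho s$. The variables $\xi,S>0$ have fixed laws with mean one and variances $c_a^2,c_s^2$, and we assume
\[
0<c_a^2+c_s^2<\infty .
\]
The initial state is independent of these sequences and is arbitrary, except that its residual times have finite means. Let $G$ be the distribution function of $S$, and put $\bG=1-G$, $G_e(t)=\int_0^t\bG$, $\bG_e=1-G_e$ and $G*y(t)=\int_{[0,t]}y(t-u)\,G(du)$.

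Let $W$ be a standard Brownian motion and $\sM$ an independent Gaussian white noise with intensity $dv\,G(dy)$. Define the continuous Gaussian process
\begin{equation}\label{Z}
\sZ(t)=\int_0^t\bG(t-v)\,\big(c_a\,dW(v)-\beta\,dv\big)+\int_0^t\!\int_0^\infty\big(\one\{y>t-v\}-\bG(t-v)\big)\,\sM(dv,dy).
\end{equation}
For $\eta<\infty$, let $(\sX,\sL)$ be the solution, for the input $z=\sZ$, of
\begin{equation}\label{reg}
\sX=z-(\sL-G*\sL)+G*\sX^+\le\eta,
\end{equation}
where $\sL$ is nondecreasing, $\sL(0-)=0$, and $\sL$ increases only when $\sX=\eta$. The solution exists and is unique by Proposition~\ref{p:reg}. Put $F_T=\sL(T)-c_aW(T)$. Finally, for a probability density $f$ on an interval with right endpoint $r$, put
\begin{equation}\label{V}
\theta(x)=\frac{f(r)}{f(x)}\int_{-\infty}^x f(u)\,du,\qquad
\mathcal V(f)=\int\big\{c_a^2(1-\theta)^2+c_s^2\,\theta^2\big\}f\,dx .
\end{equation}

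\begin{theorem}\label{t:limit}
{\rm(a)} Assume \eqref{qed} with $0\le\eta<\infty$. Then
\[
\DD\to\DD_{\beta,\eta}:=\lim_{T\to\infty}\frac{\var F_T}{T},
\]
and $\sqrt s$ times the long-run fraction of customers lost tends to $\ell(\beta):=\lim_{T\to\infty}\E\sL(T)/T$. If $S$ is exponential, then $\DD_{\beta,\eta}=\mathcal V(f)$ with $f(x)\propto\exp\{-(2\beta x+(x^-)^2)/(1+c_a^2)\}$ on $(-\infty,\eta]$.

{\rm(b)} Let $K/\sqrt s\to\infty$, where $s$ may stay fixed. Let $\rho\to1$ with $(1-\rho)\sqrt s$ bounded and $(1-\rho)K\to b\in[-\infty,\infty]$. If $b$ is finite, then $\DD\to\mathcal V(f)$ with $f(x)\propto\exp\{-2bx/(c_a^2+c_s^2)\}$ on $[0,1]$. In particular
\[
\DD\to\tfrac13(c_a^2+c_s^2)\qquad\text{when }\rho=1 .
\]
If $b=\infty$ then $\DD\to c_a^2$, and if $b=-\infty$ then $\DD\to c_s^2$.
\end{theorem}

\begin{theorem}\label{t:bounds}
{\rm(a)} Let $0\le\eta<\infty$. The function $\ell$ is convex. For each $\beta$ it has a subgradient $-q$ with $0<q<1$ such that, with $p=1-q$,
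\begin{equation}\label{bounds}
(c_a^2+c_s^2)\,pq\ \ge\ c_a^2p+c_s^2q-\DD_{\beta,\eta}\ \ge\ \tfrac12\big\{c_a^2+c_s^2-(1-c_a^2)^+\big\}\,pq .
\end{equation}

{\rm(b)} Let $\xi$ and $S$ each take the values $1\pm\eps$ with probability $\frac12$, so that $c_a^2=c_s^2=\eps^2$. There is an absolute constant $c>0$ such that, for all small $\eps$ and $0\le\eta\le\sqrt\eps$,
\[
\DD_{0,\eta}\ge c\,\eps^2\log(1/\eps).
\]
\end{theorem}

We first discuss Theorem~\ref{t:limit}. The case $s=1$, $\rho=1$ of part (b) is the conjecture of \cite{N}. At $\rho=1$, every sequence with $s+K\to\infty$ has a subsequence covered by one of the two parts. For $GI/M/s/K$ queues with $\beta=0$, put $a=\sqrt{\pi/2}$ and $y=a+\eta\sqrt{2/(1+c_a^2)}$. The integral $\int_0^\infty e^{u^2/2}(\int_u^\infty e^{-v^2/2}dv)^2du=a\log2$, evaluated in \cite[Section 3]{DLN}, turns \eqref{V} into
\[
\DD_{0,\eta}=\frac{1+c_a^2}{3}-\frac{c_a^2(2-\pi/2)}{y^2}+\frac{(1+c_a^2)\,a\,(\log2-\pi/6)}{y^3}.
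\]
For $c_a^2=1$ this agrees with \cite[Theorem 1(a)]{DLN}.

Theorem~\ref{t:bounds}(a) measures the dip of $\DD_{\beta,\eta}$ below the interpolation $c_a^2p+c_s^2q$. For $c_a^2\ge1$ it determines the dip within a factor of two, for every service-time law. For the $M/G/s/0$ system, insensitivity and the asymptotics of Erlang's formula \cite{J} give $\ell=\phi/\Phi$, the ratio of the standard normal density and distribution function. So $q=2/\pi$ at $\beta=0$, and $0.537\le\DD_{0,0}\le0.769$ for all $G$ with $c_s^2=1$. More generally we have the following.

\begin{corollary}[Range of the BRAVO effect]\label{cor}
Let $0\le\eta<\infty$. Then
\[
\frac{c_a^2c_s^2}{c_a^2+c_s^2}\le\DD_{\beta,\eta}<\max(1,c_a^2,c_s^2),\qquad
\lim_{\beta\to\infty}\DD_{\beta,\eta}=c_a^2,\qquad\lim_{\beta\to-\infty}\DD_{\beta,\eta}=c_s^2 .
\]
Hence $\DD_{\beta,\eta}<1$ for all $\beta$ if and only if $\max(c_a^2,c_s^2)\le1$. If $2c_a^2+c_s^2>1$, and so for all $M/G/s/K$ queues, then $\DD_{\beta,\eta}<\max(c_a^2,c_s^2)$.
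\end{corollary}

\begin{proof}
The lower bound on $\DD_{\beta,\eta}$ in \eqref{bounds} equals $c_a^2p^2+c_s^2q^2$; minimize it over $q$. The upper bound increases in $c_a^2$ and in $c_s^2$, so it is at most $(1-pq)\max(1,c_a^2,c_s^2)$. The departure rate is at most $s$, so $\ell(\beta)\ge\max(0,-\beta)$. Hence $\ell(0)\ge\ell(\beta)+q\beta$ forces $q\to0$ as $\beta\to\infty$ and $q\to1$ as $\beta\to-\infty$. The last claim holds because the right side of \eqref{bounds} is then positive.
\end{proof}

Theorem~\ref{t:bounds}(b) shows that the last claim needs some condition. In that example $\DD_{\beta,\eta}\to\eps^2$ in both light traffic and overload, and balancing \emph{raises} the ratio by a factor of order at least $\log(1/\eps)$.

The proofs rest on two propositions. Write $\|\cdot\|$ for the $L^2$ norm. Call $[j,j+1)$ \emph{cell} $j$, and put
\[
\nn{z}_t=\sum_{0\le j\le t}\ \sup_{j\le u<j+1}|z(u)|,\qquad \nn z=\nn z_\infty .
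\]
Let $A(t)$, $B(t)$, $L(t)$ and $J(t)$ count arrivals, admissions, losses and entries into service up to time $t$, and let $Q(t)$ be the number in the system. In the \emph{standard state} nobody waits, the first arrival is at time $1/\lambda$, and the number of initial customers still in service at time $t$ is $x_0(t)=\lceil s\bG_e(t)-\frac12\rceil$.

\begin{proposition}[Reduction to a finite horizon]\label{p:horizon}
Let $\frac12\le\rho\le2$ and $|1-\rho|\sqrt s\le C_0$. The limits $v=\lim_t\var\dep(0,t]/t$ and $\gamma=\lim_t\E\dep(0,t]/t$ exist. If $B$ starts from the standard state, then for every integer $T\ge2$,
\[
\big|\sqrt{vT}-\sqrt{\var B(T)}\,\big|+\big|\gamma T-\E B(T)\big|\le CK+\sqrt s\,\omega(T).
\]
Here $\omega(T)=o(\sqrt T)$, and $C$ and $\omega$ depend only on $C_0$ and the laws of $\xi$ and $S$.
\end{proposition}

\begin{proposition}[The regulator]\label{p:reg}
For every c\`adl\`ag $z$, \eqref{reg} has a unique c\`adl\`ag solution. It is continuous in $(z,\eta)$ for locally uniform convergence. The functional $\LL_T(z)=\sL(T)$ is convex, nondecreasing and depends only on $z|_{[0,T]}$. For nonnegative, nondecreasing, right-continuous $k$,
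\begin{equation}\label{lip}
\LL_T(z+k-G*k)\le\LL_T(z)+k(T),\qquad |\LL_T(z)-\LL_T(z')|\le\frac{\nn{z-z'}_T}{\Prob(S\ge1)} .
\end{equation}
\end{proposition}

\begin{proof}
Put $H=\sX+\sL$. By Skorokhod's lemma, \eqref{reg} is equivalent to
\[
\sL(t)=\sup_{u\le t}(H(u)-\eta)^+,\qquad H=z+G*\Psi(H),\qquad \Psi(H):=\max(H,\sL).
\]
The map $\Psi$ is causal, convex, monotone, and $1$-Lipschitz in both $H$ and $\eta$ for the supremum norm. Since $\sum_nG^{*n}(t)<\infty$, Picard iteration converges locally uniformly from any starting point. This gives existence, uniqueness, continuity, convexity and monotonicity. As $\Psi(H+k)\le\Psi(H)+k$, the function $H+k$ is a supersolution for the input $z+k-G*k$, which gives the first inequality. For the second, note that $(k-G*k)(t)=\int_{[0,t]}\bG(t-v)\,dk(v)$, and let $k$ jump at each integer $j$ by $\sup_{[j,j+1)}|z-z'|/\Prob(S\ge1)$.
\end{proof}

\section{Proof of Proposition \ref{p:horizon}}\label{sec:horizon}

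The constant $C$ and the function $\omega(T)=o(\sqrt T)$ may change from line to line. Put $\kappa=K+\sqrt s$ and $\psi(y)=\E[1+S;\,S>y]$. Then $\sum_{n\ge0}\bG(j+n)\le\psi(j)$ and $\sum_j\psi(j)<\infty$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{psi}
\sum_{j\le T}\sqrt{\psi(j)}\le\omega(T).
\end{equation}

\subsection{The effect of the initial state}

A \emph{profile} is a nonincreasing right-continuous function $[0,\infty)\to\mathbb Z_+$ that vanishes eventually. The state of the queue is $\sigma=(x,k,\alpha)$. Here $x(t)$ is the number of customers in service with residual time greater than $t$, $k$ is the number waiting, and $\alpha$ is the time to the next arrival.

Treat the waiting customers as arrivals at time $0$, and number the service times in order of admission. Starting from $x^0=x$, the admission time $b_i$ is the first arrival in the list, after that of customer $i-1$, with $x^{i-1}(b_i)<s+K$. Then
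\begin{equation}\label{rec}
e_i=\inf\{t\ge b_i:x^{i-1}(t)<s\},\qquad x^i=x^{i-1}+\one_{[0,e_i+S_i)},
\end{equation}
where $e_i$ is the time of entry into service. The recursion makes sense for any profile $x$. Induction on $i$ gives:
\begin{quote}
(M) For fixed service times, lowering $x$ or adding arrivals to the list does not increase any $b_i$, $e_i$ or $x^i$.
\end{quote}
Let $d_2$ be the $L^2$-Wasserstein distance between laws on $\mathbb R$. Suppose $Y'\ge Y-M_1$ in one coupling and $Y\ge Y'-M_2$ in another, with $M_1,M_2\ge0$. Then
\begin{equation}\label{sand}
d_2(Y,Y')\le\|M_1\|+\|M_2\| .
\end{equation}
Indeed, the quantile function of $Y$ exceeds that of $Y'$ by no more than it exceeds that of $Y-M_1$. The latter excess has norm $d_2(Y,Y-M_1)\le\|M_1\|$. The other direction is symmetric.

\begin{lemma}\label{l:comp}
Let $B$ and $B'$ start from $(x,k,\alpha)$ and $(x',k',\alpha')$. For all $t$,
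\[
d_2(B(t),B'(t))\le k+k'+C\nn{x-x'}_t+C\,\one\{\alpha\ne\alpha'\}\big(1+\lambda(\alpha\wedge t)+\lambda(\alpha'\wedge t)\big).
\]
When $k=k'=0$, any profiles $x,x'$ are allowed.
\end{lemma}

\begin{proof}
\emph{Waiting customers.} Counting the $k$ waiting customers as admissions, (M) shows that they do not decrease the total. The later customers see the profile $x^k\ge x$ and fresh service times, so by (M) their number does not increase. By \eqref{sand}, removing the waiting customers costs at most $k$. From now on $k=k'=0$.

\emph{Profiles.} By passing through $x\wedge x'$ we may assume $x\le x'$. The functions equal to $x'$ on $[0,j)$ and to $x$ on $[j,\infty)$ are profiles, and $B(t)$ depends only on the profile on $[0,t]$. So it suffices to prove $d_2\le Cm$ when $x\le x'\le x+m\one_{[j,j+1)}$ for an integer $m\ge1$.

By (M), $B'\le B$ in one coupling. For the other, let $n$ be the number of $i$ with $e_i<j$. This is a stopping time for $(S_i)$, and the first $n$ admissions and entries are the same in both systems. Let $M$ be the least integer such that $m$ of $S_{n+1},\dots,S_{n+M}$ are at least $1$. Then $\|M\|\le Cm$ and
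\[
x^{n+M}\ge x^n+m\one_{[0,j+1)}\ge (x')^n .
\]
Give the primed system the service times $S_1,\dots,S_n,S_{n+M+1},S_{n+M+2},\dots$, which are i.i.d.\ and independent of the arrivals. By (M), $b'_{n+i}\le b_{n+M+i}$ for all $i\ge1$. So $B'\ge B-M$, and \eqref{sand} applies.

\emph{Delays.} Fix $x$, and let $B_\alpha$ correspond to a first arrival at $\alpha$. Delaying all arrivals by $d$ amounts to a time shift together with the lower profile $x(d+\cdot)$. Hence $B_{\alpha+d}(t)\ge B_\alpha(t-d)$. In particular $B_\alpha(t)\ge B_0(t)-A(t-\alpha,t]$.

Conversely, in the system with delay $0$, delete the arrivals before $\alpha$, and let $\alpha+d$ be the first remaining one. Then $B_0(t)\ge\tilde B_\alpha(t)-\tilde A(t-d,t]$, where $(\tilde A,\tilde B_\alpha)$ is a copy of the system with delay $\alpha$, independent of $d$. Bounding $d$ by the interarrival time that covers $\alpha$, Wald's identity gives $\E(\lambda d)^2\le C(1+\lambda\alpha)$. By Lemma~\ref{l:ren} and \eqref{sand}, $d_2(B_\alpha(t),B_0(t))\le C(1+\lambda\alpha)$. If $\alpha>t$, then $B_\alpha(t)=0$ and $\|B_0(t)\|\le C(1+\lambda t)$.
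\end{proof}

An integrable residual time $r$ satisfies $\E(r\wedge t)^2=o(t)$. Also $|\dep(0,t]-B(t)|\le s+K$. So by Lemma~\ref{l:comp} we may replace $\dep$ by $B$, started from the standard state, in the definitions of $v$ and $\gamma$. We use that start from now on.

\begin{lemma}\label{l:ui}
The variables $(B(T)-\E B(T))^2/(1+\lambda T)$ are uniformly integrable over all $s,K,\lambda,T$.
\end{lemma}

\begin{proof}
At the $i$th arrival epoch $a_i$, reveal that customer's service time $S_i$ and the next interarrival time $\xi_i/\lambda$. The former adds an interval of length $S_i$ to the profile, or nothing if the customer is lost. By Lemma~\ref{l:comp}, the Doob martingale of $B(T)$ has increments $|\Delta_i|\le C(1+S_i+\xi_i)\one\{a_i\le T\}$. Split $\Delta_i$ according to whether $S_i+\xi_i\le R$, and recentre both parts. By Burkholder's inequality the first sum has fourth moment at most $CR^4(1+\lambda T)^2$. The second has second moment at most $C(1+\lambda T)\,\E[(1+S+\xi)^2;\,S+\xi>R]$.
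\end{proof}

\subsection{Blocks}

Let $\sigma_n=(x_n,k_n,\alpha_n)$ be the state at time $nT$, and let $\FF_n$ be the history of the state and of $B$ up to that time. Put $\hat\alpha_0=\alpha_0$. For $n\ge1$ put $\hat\alpha_n=\alpha_n$ if there is an arrival in $((n-1)T,nT]$, and $\hat\alpha_n=T$ otherwise.

\begin{lemma}\label{l:state}
With $\delta=CK+\sqrt s\,\omega(T)$, the following hold for all $n$.
\begin{itemize}
\item[\rm(i)] $\|\lambda\hat\alpha_n\|\le\delta$.
\item[\rm(ii)] $\|\nn{x_n-x_0}_T\|\le\delta$.
\item[\rm(iii)] $\E\var(g(x_{n+1})\mid\FF_n)\le\delta^2$ for every $\FF_n$-measurable functional $g$ that is $1$-Lipschitz for $\nn\cdot$.
\end{itemize}
\end{lemma}

We first deduce the proposition. Let $h_u(\sigma)$ be the mean of $B(u)$ from state $\sigma$. The Doob decomposition gives
\[
\var B(NT)=\sum_{n<N}\E\var\Big(B(nT,(n+1)T]+h_{(N-n-1)T}(\sigma_{n+1})\,\Big|\,\FF_n\Big).
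\]
The map $Y\mapsto(\E\var(Y\mid\FF_n))^{1/2}$ is a seminorm. By Lemma~\ref{l:comp}, (i) and (ii), its value at $B(nT,(n+1)T]$ is within $C\delta$ of $\sqrt{\var B(T)}$. For the same reason $\E B(nT,(n+1)T]$ is within $C\delta$ of $\E B(T)$. By Lemma~\ref{l:comp} again,
\[
\big|h_u(\sigma_{n+1})-h_u\big(x_{n+1},0,(\alpha_n-T)^+\big)\big|\le C(1+K+\lambda\hat\alpha_{n+1}),
\]
and the second term on the left is $C$-Lipschitz in $x_{n+1}$. So (i) and (iii) bound the seminorm of $h_u(\sigma_{n+1})$ by $C\delta$, uniformly in $u$.

An incomplete last block is bounded in $L^2$. Hence all limit points of $\var B(t)/t$ and $\E B(t)/t$ satisfy the inequality of Proposition~\ref{p:horizon}. Letting $T\to\infty$ with the system fixed shows that these limit points are unique.

\subsection{Proof of Lemma \ref{l:state}}

An interval of length $1/\lambda$ contains at most $C$ arrivals on average. Conditioning on the last arrival up to time $nT$ gives, for $n\ge1$,
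\[
\E(\lambda\hat\alpha_n)^2\le C\sum_{0\le i\le\lambda T}\E[\xi^2;\xi>i]+C(\lambda T)^2\sum_{i\ge\lambda T-1}\Prob(\xi>i)=o(\lambda T).
\]
This proves (i).

For the rest, attach a service time $S_i$ to every arrival $a_i$, lost or not. Given the arrival process, $S_1,\dots,S_{i-1}$ determine whether customer $i$ is admitted and, if so, the entry time $e_i$. Suppose the functions $g_i$ are determined in this way. Then $\sum g_i(S_i)$ is its \emph{compensator} $\sum\int g_i\,dG$ plus a martingale sum with second moment at most $\E\sum\int g_i^2\,dG$.

\medskip\noindent\emph{Step 1: thin streams.} Take a set of customers, with start times $v_i\le t_1$, determined in the way just described. Suppose that the number of $v_i$ in each unit interval has norm at most $C\kappa$ and mean at most $Cs$. Let $y(t)=\#\{i:v_i+S_i>t_1+t\}$, a nonincreasing function. The compensator of $y(j)$ has norm at most $C\kappa\psi(j)$ and mean at most $Cs\psi(j)$. So
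\begin{equation}\label{thin1}
\|y(j)\|\le C\kappa\psi(j)+C\sqrt{s\psi(j)} .
\end{equation}
Moreover $\nn y\le\sum_i(1+S_i)\one\{S_i>t_1-v_i\}$, and the compensator of this sum has norm at most $C\kappa\sum_j\psi(j)$. If all $v_i>t_1-T$, its martingale part has second moment at most $Cs\sum_{j<T}\E[(1+S)^2;S>j]=s\,o(T)$. In that case
\begin{equation}\label{thin2}
\|\nn y\|\le\delta .
\end{equation}

At most $s$ of the customers who enter service in $(t,t+1]$ have $S_i\ge1$. Hence
\begin{equation}\label{entries}
\E J(t,t+1]\le s/\Prob(S\ge1).
\end{equation}
Also $J(t,t+1]\le K+A(t,t+1]$. So if $K>s$, the stream of all entries is thin, and $\nn{x_0}\le Cs\le CK$. Then \eqref{thin1} and \eqref{psi} give (ii), and \eqref{thin2} gives (iii). From now on $K\le s$.

\medskip\noindent\emph{Step 2: comparison with infinitely many servers.} Fix $0\le t_0<t_1\le\infty$ and consider only the arrivals in $(t_0,t_1]$. Call one \emph{active} if it is admitted and $e_i\le t_1$. Put
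\begin{align*}
U(u)&=\#\{i:a_i\le u<a_i+S_i\},\qquad \bar U(u)=\lambda\int_{t_0}^{t_1\wedge u}\bG(u-v)\,dv,\\
V(u)&=\#\{i\text{ active}:a_i+S_i\le u<e_i+S_i\},\\
\Lambda(u)&=\#\{i\text{ not active}:a_i\le u<a_i+S_i\}.
\end{align*}
Then $U+V-\Lambda$ is the number of active customers present. Let $I=[u_0,u_0+1]$ with $u_0\ge t_0$, and put $j=(u_0-t_1)^+$ and $P=\Prob(u_0-t_1<S\le u_0+1-t_0)$. We claim that
\begin{gather}
\Big\|\sup_I|\E(U\mid A)-\bar U|\Big\|\le C\sqrt s\,\psi(j),\qquad
\Big\|\sup_I|U-\E(U\mid A)|\Big\|\le C\sqrt{s\psi(j)},\label{Ub}\\
\Big\|\sup_IV\Big\|\le C\kappa P+C\sqrt{sP}.\label{Vb}
\end{gather}
We have $\E(U(u)\mid A)=\int A\big(t_0\vee(u-y),\,t_1\wedge u\big]\,G(dy)$. The interval here is empty unless $y>j$, and it lies in $[u_0-y,u_0+1]$. So the first bound follows from Lemma~\ref{l:ren}. The second is Lemma~\ref{l:chain}, applied given $A$, because on average at most $Cs\psi(j)$ of the intervals $[a_i,a_i+S_i)$ meet $I$.

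For \eqref{Vb}, cut $I$ into $\lceil s/\kappa\rceil$ equal pieces $[u,u+h]$. On such a piece, $V$ is at most the number of active $i$ with $u-e_i<S_i\le u+h-a_i$. This number has compensator
\[
\int\#\{i\text{ active}:a_i\le u+h-y,\ e_i>u-y\}\,G(dy).
\]
The integrand is at most $K+A(u-y,u-y+h]$, and it vanishes unless $u_0-t_1<y\le u_0+1-t_0$. By Lemma~\ref{l:ren}, the largest of these compensators has norm at most $C\kappa P$. Each martingale part has second moment at most $C\kappa P$, so their maximum has second moment at most $CsP$.

\medskip\noindent\emph{Step 3: losses are thin.} Take $t_0=0$ and $t_1=\infty$, so that
\begin{equation}\label{Q}
Q=x_0+U+V-\Lambda .
\end{equation}
If $u$ is the last loss epoch in $(t,t+1]$, then $\Lambda(u)\le(x_0+U-s+V)(u)$. Also $\Lambda(u)$ counts every customer lost in $(t,t+1]$ with $S_i\ge1$. The number of these is $\Prob(S\ge1)L(t,t+1]$ plus a martingale sum of norm at most $C\sqrt s$. Since $|x_0+\bar U-s|\le C\sqrt s$, \eqref{Ub} and \eqref{Vb} give
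\begin{equation}\label{loss}
\sup_t\|L(t,t+1]\|\le C\kappa .
\end{equation}
For finite $t_1$, the customers who are not active are those lost and at most $K$ still waiting. They therefore form a thin stream with $v_i=a_i$, and \eqref{thin1} and \eqref{thin2} apply to $\Lambda(t_1+\cdot)$.

\medskip\noindent\emph{Step 4: proof of {\rm(ii)}.} With $t_0=0$ and $t_1=nT$ we have $x_n=(x_0+U+V-\Lambda)(t_1+\cdot)$. Since $|x_0-s\bG_e|\le\min(\frac12,s\bG_e)$, we have $|(x_0+\bar U)(t_1+\cdot)-x_0|\le C\sqrt{s\psi(j)}$ on cell $j$. By \eqref{thin1}, \eqref{Ub} and \eqref{Vb}, the supremum of $|x_n-x_0|$ on cell $j$ has norm at most $C\kappa\psi(j)+C\sqrt{s\psi(j)}$. Now sum over $j\le T$.

\medskip\noindent\emph{Step 5: proof of {\rm(iii)}.} Take $t_0=nT$ and $t_1=t_0+T$, and regard $U,\bar U,V,\Lambda$ as functions of $u-t_1\ge0$. Call a random function $y$ \emph{negligible} if $\|\nn y\|\le C\delta$. The customers waiting at $t_0$ contribute a negligible function to $x_{n+1}$, since there are at most $K$ of them. The remainder of $x_{n+1}$ is $x_n(T+\cdot)+U+V-\Lambda$. With $P_j=\Prob(j<S\le j+T+1)$,
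\begin{equation}\label{Pj}
\sum_{j\ge T}\sqrt{TP_j}\le\Big(T\sum_{j\ge T}j^{-2}\Big)^{1/2}\Big(\sum_{j\ge T}j^2P_j\Big)^{1/2}\le C\sqrt{T\,\E[S^2;S>T]}\le\omega(T).
\end{equation}
By \eqref{psi}, \eqref{thin2}, \eqref{Ub}, \eqref{Vb} and \eqref{Pj}, the functions $\Lambda$, $V$ and $\E(U\mid A)-\bar U$ are negligible.

Number the arrivals from $t_0$ onwards. Put $N=A(t_0,t_1]$, $N_0=\lfloor\lambda T\rfloor$ and
\[
Y_m(t)=\one\{t\ge T\}\sum_{i\le m}\big(\one\{S_i>t\}-\bG(t)\big).
\]
On cells $j<T$, the function $U-\E(U\mid A)-Y_N$ is controlled by \eqref{Ub}. On cells $j\ge T$ it is, up to sign, the centred sum of the indicators of $[S_i-(t_1-a_i),S_i)$, $i\le N$. On average at most $CsTP_j$ of these intervals meet cell $j$. So this function is negligible by Lemma~\ref{l:chain} and \eqref{Pj}.

Next, $\nn{Y_N-Y_{N_0}}$ is at most the sum of $(1+S_i)\one\{S_i>T\}+\psi(T)$ over $i$ between $N$ and $N_0$. As $\|N-N_0\|\le C\sqrt{sT}$, that sum has norm at most $C\sqrt{sT}\,\psi(T)+C(sT)^{1/4}$. So $Y_N-Y_{N_0}$ is negligible.

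Thus $x_{n+1}=y+Y_{N_0}$ up to a negligible function, where $y=x_n(T+\cdot)+\bar U$ is $\FF_n$-measurable. Extend $g$ to all functions with $\nn\cdot<\infty$, keeping its Lipschitz constant. The Efron--Stein inequality gives
\[
\var\big(g(y+Y_{N_0})\mid\FF_n\big)\le CN_0\,\E[(1+S)^2;S>T]=s\,o(T).
\]
This proves (iii). \qed

\section{Proof of Theorem \ref{t:limit}: the case $\eta<\infty$}\label{sec:qed}

Here $\kappa\le C\sqrt s$. Take $t_0=0$ and $t_1=\infty$. The compensators of $V(t)$ and $\Lambda(t)$ are $G*(Q-s)^+(t)$ and $(L-G*L)(t)$. So \eqref{Q} becomes
\begin{equation}\label{pre}
Q=x_0+U+R-(L-G*L)+G*(Q-s)^+ .
\end{equation}
For each $t$, $R(t)$ is a martingale sum with increments bounded by $1$ and predictable variation at most $K+L(t)$.

We use the functional central limit theorem for the infinite-server queue, which holds for arbitrary $G$ \cite{KP,PW}. It states that $(A(t)-\lambda t,\,U(t)-\bar U(t))/\sqrt s$ converges weakly, as a process, to the continuous limit $(c_aW,\sZ-\E\sZ)$. Hence $(x_0+U-s)/\sqrt s\Rightarrow\sZ$, jointly with the arrivals.

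We show that $\sup|R|=o_P(\sqrt s)$ on any fixed interval $[0,T']$. Let $\Delta$ be the sum of $\max_k|R(k/s)|$ and the largest oscillations of $A$ and $x_0+U$ over subintervals of length $1/s$. By \eqref{loss}, $K+L(T')\le s^{2/3}$ with probability tending to one. Freedman's inequality and a union bound then give $\max_k|R(k/s)|\le s^{2/5}$ with probability tending to one. Hence $\Delta=o_P(\sqrt s)$.

Since $L+(Q-s)^+=A-J$, equation \eqref{pre} gives
\[
\dep(0,\cdot\,]=s+A-L-Q=s+A-(x_0+U)-R-G*A+G*J .
\]
Each entry into service occurs at an arrival or a departure, so $J(I)\le A(I)+\dep(I)$ for every interval $I$. Let $d_k$ be the largest number of departures in one of the first $k$ grid intervals, with $d_k=0$ for $k\le0$. Any interval of length $1/s$ ending by time $k/s$ contains at most $2d_k$ departures. Choose $\eps>0$ with $G(\eps)\le\frac14$. Taking increments in the last display yields
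\[
d_k\le C\Delta+\tfrac12d_k+2d_{k-\lfloor\eps s\rfloor}.
\]
Iterating a bounded number of times gives $\max_kd_k=o_P(\sqrt s)$. So $Q$, $L$ and $J$ oscillate by $o_P(\sqrt s)$ between grid points. By \eqref{pre}, so does $R$, and the claim follows.

By \eqref{pre}, the pair $(Q-s,L)/\sqrt s$ solves \eqref{reg} with barrier $K/\sqrt s$ and input $(x_0+U-s+R)/\sqrt s$. Proposition~\ref{p:reg} now gives
\begin{equation}\label{fclt}
L/\sqrt s\Rightarrow\sL,\qquad (B(T)-\lambda T)/\sqrt s\Rightarrow-F_T .
\end{equation}
By Lemma~\ref{l:ui} the mean and variance of the latter variable converge too. By \eqref{loss} and Fatou's lemma,
\begin{equation}\label{lossl}
\sup_t\|\sL(t+1)-\sL(t)\|\le C .
\end{equation}

Fix an integer $T\ge2$. By Proposition~\ref{p:horizon}, every limit point of $\sqrt{v/s}$ is within $\omega(T)/\sqrt T$ of $\sqrt{\var F_T/T}$. Every limit point of $(\lambda-\gamma)/\sqrt s$ is within $\omega(T)/T$ of $\E\sL(T)/T$. Letting $T\to\infty$ shows that all four quantities converge, and \eqref{lossl} removes the restriction to integer $T$. In particular $\gamma/s\to1$, so $\DD=v/\gamma\to\DD_{\beta,\eta}$.

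For exponential service we need the following calculation, which for constant drift is that of \cite{W}.

\begin{lemma}\label{l:diff}
Let $X(0)=0$ and $dX=\mu(X)\,dt+c_a\,dW-c_s\,dW'+dI-dL$, where $W'$ is a standard Brownian motion independent of $W$. Suppose that either $\mu(x)=x^--\beta$, $I=0$ and $L$ reflects $X$ at $\eta$, or $\mu=-b$ and $I,L$ reflect $X$ at $0,1$. Let $f$ be the stationary density. Then $\var(c_aW(t)-L(t))/t\to\mathcal V(f)$.
\end{lemma}

\begin{proof}
With $\sigma^2=c_a^2+c_s^2$ we have $f'/f=2\mu/\sigma^2$. So the bounded function $\theta$ of \eqref{V} satisfies $\frac12\sigma^2\theta'+\mu\theta=\frac12\sigma^2f(r)$. It equals $1$ at the upper barrier and $0$ at the lower one, if there is one. It\^o's formula for $h=\int_0^\cdot\theta$ gives
\[
c_aW(t)-L(t)=h(X(t))-\tfrac12\sigma^2f(r)\,t+\int_0^tc_a(1-\theta(X))\,dW+\int_0^tc_s\theta(X)\,dW' .
\]
Here $h(X(t))$ is bounded in $L^2$. Apply It\^o's isometry and the ergodic theorem.
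\end{proof}

Let $\bG(t)=e^{-t}$. Add to $\sZ$ the process $e^{-t}W''(e^t-1)$, where $W''$ is an independent Brownian motion. Its norm $\nn\cdot$ is square integrable, so by \eqref{lip} the limit $\DD_{\beta,\eta}$ is unchanged. Its sum with the last term of \eqref{Z} has covariance $\frac12e^{-(t-u)}(1-e^{-2u})$ for $u\le t$, and so can be written as $-\int_0^te^{-(t-v)}dW'(v)$. Then \eqref{reg} reads
\[
d\sX=(\sX^--\beta)\,dt+c_a\,dW-dW'-d\sL ,
\]
and Lemma~\ref{l:diff} completes the proof of part (a). \qed

\section{Proof of Theorem \ref{t:limit}: the case $\eta=\infty$}\label{sec:large}

Let $T_0=K^2/s$, which tends to infinity. Fix $\tau>0$ and put $T=\lceil\tau T_0\rceil$, so that $\sqrt s\,\omega(T)=o(K)$. First let $b$ be finite, and let $L^*$ be the upper regulator in the reflection on $[0,1]$ of $\chi^*(t)=c_aW(t)-c_sW'(t)-bt$. We show, by two stochastic bounds, that
\begin{equation}\label{large}
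(B(T)-\lambda T)/K\Rightarrow c_aW(\tau)-L^*(\tau).
\end{equation}

\medskip\noindent\emph{Lower bound.} Start instead from the profile $x$ of $s$ independent residual times with law $G_e$. Lemma~\ref{l:chain} and \eqref{psi} give $\|\nn{x-s\bG_e}_T\|=o(K)$. By Lemma~\ref{l:comp}, the law of $B(T)$ changes by $o(K)$ in $d_2$.

Consider a modified system in which a server that finds nobody waiting starts a fictitious customer, and an arrival is lost if $K$ customers wait. There a real customer is admitted only when fewer than $s+K$ earlier real customers are present, and starts service only when fewer than $s$ are. Give the real customers the same service times in both systems, in order of admission. The induction behind (M) shows that the modified admission count $B^\circ$ satisfies $B^\circ\le B$.

The completion process $N$ of the modified system is a sum of $s$ independent stationary renewal processes, independent of $A$. Its number of waiting customers is the reflection of $A-N$ on $[0,K]$. By continuity of the reflection map, $B^\circ$ satisfies \eqref{large} once we know that
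\begin{equation}\label{N}
\big(N(tT_0)-stT_0\big)/K\Rightarrow c_sW'(t)\quad\text{as a process.}
\end{equation}

To prove \eqref{N}, let $r_j(t)$ be the residual time at server $j$ and put $f_j(t)=r_j(t)\one\{t\ge r_j(0)\}$. With all service times numbered in the order in which they start,
\begin{equation}\label{work}
\sum_{i\le N(t)}S_i-st=\sum_j\big(r_j(t)-r_j(0)\big)=\sum_jf_j(t)-\int_0^tx(u)\,du .
\end{equation}
By stationarity this has mean zero. The centred integral is $o_P(K)$ uniformly on $[0,T]$. Split $f_j$ according to whether the current service time exceeds $R$. For the long part, Lemma~\ref{l:chain} on $[0,T]$ bounds the norm of the supremum of the centred sum by $C(sT\,\E[S^2;S>R])^{1/2}$. For the short part, Lemma~\ref{l:chain} gives the $L^4$ bound $C_R\sqrt s$ on each unit interval, and hence $C_R\sqrt s\,T^{1/4}=o(K)$ on $[0,T]$. As $R$ is arbitrary, \eqref{work} is $o_P(K)$ uniformly on $[0,T]$. Now \eqref{N} follows from Donsker's theorem and a random time change.

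\medskip\noindent\emph{Upper bound.} Return to the standard state and number the service times in order of admission. By the lower bound, $L(T)=O_P(K)$. Let $I(t)=\int_0^t(s-Q)^+$ be the cumulative idleness. Integrating the number of busy servers gives
\[
st-I(t)=\int_0^tx_0+G_e*J(t)+M(t),\qquad M(t)=\sum_{i\le J(t)}\big\{S_i\wedge(t-e_i)-G_e(t-e_i)\big\}.
\]
Substitute $J=A-L-(Q-s)^+$ and write $\hat A(t)=A(t)-st$. This gives
\[
G_e*(Q-s)^+=\chi+I-G_e*L,\qquad \chi(t)=G_e*\hat A(t)+M(t)+\int_0^t(x_0-s\bG_e).
\]
The left side lies in $[0,K]$. Both $I$ and $G_e*L$ are nondecreasing, and $G_e*L\le L$. Hence, for any non-overlapping intervals $[u_i,v_i]\subset[0,T]$,
\begin{equation}\label{cross}
L(T)\ge\sum_i\big(\chi(v_i)-\chi(u_i)-K\big).
\end{equation}

For each $t\le T$, the difference $M(t)-\sum_{i\le J(t)}(S_i-1)$ is a martingale sum. By \eqref{entries} its second moment is at most $Cs\sum_{j\le T}\E[S^2;S>j]=o(K^2)$. Also $J(t)=st+O_P(K)$, and the integral in $\chi$ is $o(K)$. So the finite-dimensional laws of $\chi(T_0\,\cdot)/K$ converge to those of $\chi^*$, jointly with the arrivals.

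Now $L^*(\tau)$ is the supremum of $\sum_i(\chi^*(v_i)-\chi^*(u_i)-1)$ over finite families of non-overlapping intervals in $[0,\tau]$. Indeed, it is at least each such sum. Equality holds for the intervals that run from the last visit to $0$ before an upcrossing to the last visit to $1$ before the next visit to $0$, or before $\tau$. By continuity, rational endpoints suffice for the supremum. Apply \eqref{cross} to finitely many families at a time. It follows that every weak limit of $(B(T)-\lambda T)/K$ is stochastically at most $c_aW(\tau)-L^*(\tau)$. This proves \eqref{large}.

\medskip
If $b=\infty$, then $B^\circ\le B\le A$ and $A(T)-B^\circ(T)=o_P(K)$, so the limit in \eqref{large} is $c_aW(\tau)$. If $b=-\infty$, then $B^\circ(T)=N(T)+K+o_P(K)$. By \eqref{rec}, entries are no earlier than with permanently busy servers, so $B(T)$ is stochastically at most $N(T)+K$. Thus $(B(T)-sT)/K\Rightarrow c_sW'(\tau)+1$.

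In each case let $Y_\tau$ be the limit. By Lemma~\ref{l:ui} the means and variances converge too. Proposition~\ref{p:horizon} then shows that $\gamma/s\to1$, and that every limit point of $\sqrt{v/s}$ is within $C/\sqrt\tau$ of $\sqrt{\var Y_\tau/\tau}$. Let $\tau\to\infty$ and use Lemma~\ref{l:diff}. For $b=0$ we have $f=1$ and $\theta(x)=x$, so $\mathcal V(f)=(c_a^2+c_s^2)/3$. \qed

\section{Proof of Theorem \ref{t:bounds}}\label{sec:bounds}

\subsection{The bounds}

\emph{Step 1: near-additivity.} Let $F_{a,b}$ be the copy of $F_{b-a}$ built from the noise $(W,\sM)$ on $[a,b]$. Let $\sZ^a$ be \eqref{Z} with $v$ restricted to $[0,a]$, and let $I$ be a unit interval starting at $u_0$, with $j=(u_0-a)^+$. For $t,t'\in I$, direct computation gives
\[
\E\sZ^a(t)^2\le C\psi(j),\qquad \var\big(\sZ^a(t)-\sZ^a(t')\big)\le C\psi(j)\,|t-t'| .
\]
By Dudley's bound,
\begin{equation}\label{Zb}
\Big\|\sup_I|\sZ^a|\Big\|\le C\sqrt{\psi(j)} .
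\end{equation}
This includes $\sZ^\infty=\sZ$. After time $a$, the pair $(\sX,\sL-\sL(a))$ solves \eqref{reg} with the input generated by the noise after $a$, plus
\[
\sZ^a(a+t)-\int_0^a\bG(a+t-v)\,d\sL(v)+\int_{(t,a+t]}\sX^+(a+t-y)\,G(dy).
\]
By \eqref{Zb}, \eqref{lossl} and $\sX^+\le\eta$, the supremum of this extra term on cell $j$ has norm at most $C\sqrt{\psi(j)}$. So \eqref{lip} and \eqref{psi} give $\|F_{0,b}-F_{0,a}-F_{a,b}\|\le\omega(b)$. Since disjoint intervals carry independent noise,
\begin{equation}\label{cov}
\cov(F_{0,T},F_{a,a+T})=\DD_{\beta,\eta}\,(T-a)+o(T),\quad\text{uniformly in }0\le a\le T .
\end{equation}

\medskip\noindent\emph{Step 2: the gradient.} The functional $\LL_T$ is convex, monotone and Lipschitz on the continuous functions on $[0,T]$ that vanish at $0$. So it has a subgradient at $\sZ$, which we choose measurably. This is a nonnegative measure $m$ on $(0,T]$ with
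\begin{equation}\label{sub}
\int\zeta\,dm\le\LL_T(\sZ+\zeta)-\LL_T(\sZ)\quad\text{for all such functions }\zeta .
\end{equation}
For $v\in\mathbb R$ put
\[
\sq(v)=\int_{u\ge v}\bG(u-v)\,m(du),\qquad \mathsf r(v)=\int_{u\ge v}\bG_e(u-v)\,m(du).
\]
Take $\zeta=k-G*k$ with $k$ absolutely continuous and nondecreasing, and $k(0)=0$. Then \eqref{lip} gives $\int_0^T\sq\,dk\le k(T)$, so $\sq\le1$ almost everywhere on $[0,T]$. As $\bG$ is nonincreasing, $\sq\le1$ on $(-\infty,0]$ too. It also follows that $m(v,v+1]\le1/\Prob(S\ge1)$ for all $v$.

A Lipschitz function of a Gaussian element is almost surely differentiable along the Cameron--Martin space and lies in the Sobolev space $\mathbb D^{1,2}$ \cite[Section 5.11]{Bo}. By \eqref{Z} and \eqref{sub}, the gradient of $F_T$ with respect to $(W,\sM)$ is
\[
\nabla F_T(v)=\Big(c_a(\sq(v)-1),\ \ y\mapsto m[v,v+y)-\sq(v)\Big)\in\mathbb R\oplus L^2(G),\qquad 0\le v\le T .
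\]
Put $q_T=T^{-1}\E\int_0^T\sq$, and let $T\to\infty$ along a sequence on which $q_T\to q\in[0,1]$. We have $\int_0^Tm[v,v+y)\,dv=\int(y\wedge u)\,m(du)$. This differs from $y\,m(0,T]$ by at most $Cy(1+y\wedge T)$, a bound that is $o(T)$ in $L^2(G)$. Since $\int m[v,v+y)\,G(dy)=\sq(v)$, we get $\E m(0,T]/T\to q$ and
\begin{equation}\label{first}
\Theta_T:=\Big|\frac1T\int_0^T\E\nabla F_T(v)\,dv\Big|^2\to c_a^2p^2+c_s^2q^2 .
\end{equation}

The next identity is the main point. For $u,u'\ge v$,
\[
\frac{d}{dv}\big\{\bG_e(u-v)\bG_e(u'-v)\big\}=\bG(u-v)\bG_e(u'-v)+\bG_e(u-v)\bG(u'-v)
\]
almost everywhere. Integrating over $v\le u\wedge u'$, and then against $m\otimes m$, gives the second equality in
\[
\int_{\mathbb R}\int m[v,v+y)^2\,G(dy)\,dv=\iint\bG_e(|u-u'|)\,m(du)\,m(du')=2\int_{\mathbb R}\sq\,\mathsf r .
\]
The first equality is Fubini's theorem. As $\sq\le1$, the right side is at most $2\int\mathsf r=(1+c_s^2)\,m(0,T]$. Therefore
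\[
|\nabla F_T|^2\le\int_0^T\big\{c_a^2(1-\sq)^2-\sq^2\big\}+(1+c_s^2)\,m(0,T].
\]
Now $c_a^2(1-\sq)^2-\sq^2+(1+c_s^2)\sq=c_a^2(1-\sq)+c_s^2\sq+(1-c_a^2)\,\sq(1-\sq)$. By concavity of $x(1-x)$,
\begin{equation}\label{dir}
\limsup T^{-1}\E|\nabla F_T|^2\le c_a^2p+c_s^2q+(1-c_a^2)^+pq .
\end{equation}

\medskip\noindent\emph{Step 3: the variance.} Suppose the $k$th Wiener chaos of $F\in\mathbb D^{1,2}$ has variance $v_k$. Then $|\E\nabla F|^2=v_1$ and $\E|\nabla F|^2=\sum kv_k$. This gives the standard inequalities (cf.\ \cite{HK})
\[
|\E\nabla F|^2\le\var F\le\tfrac12\big(|\E\nabla F|^2+\E|\nabla F|^2\big).
\]
Apply them to $F=T^{-1}\int_0^RF_{a,a+T}\,da$, divide by $R$, and let $R\to\infty$.

For $T\le v\le R$ we have $\E\nabla F(v)=T^{-1}\int_0^T\E\nabla F_T$, so $|\E\nabla F|^2/R\to\Theta_T$. Only $a\in[v-T,v]$ contribute to $\nabla F(v)$, so the Cauchy--Schwarz inequality gives $\E|\nabla F|^2/R\le T^{-1}\E|\nabla F_T|^2$. By \eqref{cov},
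\[
\frac{\var F}{R}\to\frac2{T^2}\int_0^T\cov(F_{0,T},F_{a,a+T})\,da=\DD_{\beta,\eta}+o(1)\qquad(T\to\infty).
\]
Together with \eqref{first} and \eqref{dir}, this is \eqref{bounds}.

\medskip\noindent\emph{Step 4: the number $q$.} The process $\sZ$ is affine in $\beta$, so $\ell$ is convex. Taking $\zeta=(\beta-\beta')G_e$ in \eqref{sub} gives $\ell(\beta')\ge\ell(\beta)-q(\beta'-\beta)$. So $-q$ is a subgradient.

By \eqref{reg},
\begin{equation}\label{two}
\sL-G*\sL\ge(\sZ-\eta)^+,\qquad \sX\le\sZ+\eta .
\end{equation}
The integral of $\sL-G*\sL$ over $[0,T]$ is at most $\sL(T)$, and $\sZ(t)$ has a nondegenerate normal limit law. So $\ell(\beta)>0$. On the other hand $\LL_T(\sZ)\le\LL_T(\sZ^+)\le C\nn{\sZ^+}_T$, so \eqref{Zb} for the centred process shows that $\ell(\beta')\to0$ as $\beta'\to\infty$. Thus $\beta$ does not minimize $\ell$, and $q>0$.

Let $\zeta=(-\sZ-\eta)^+$. By \eqref{two}, $(\sX+\zeta,\sL)$ solves \eqref{reg} for the input $\sZ+\zeta$. So \eqref{sub} shows that $m$ does not charge $\{\sZ<-\eta\}$. Fix a large integer $R$. On the event that $\sZ<-\eta$ throughout $[v,v+R]$, we have $\sq(v)\le C\psi(R)\le\frac12$. It remains to bound the probability of this event below, uniformly in $v\ge R$.

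Shift the noise by $-c\,(c_a,\,y-1)$ on $[v-R,v+R]$. On $[v,v+R]$ this lowers $\sZ$ by at least
\[
c\int_0^R\big\{c_a^2\bG(w)+\cov(\one\{S>w\},S)\big\}\,dw\ge\tfrac12c\,(c_a^2+c_s^2),
\]
because the integrand is nonnegative with total integral $c_a^2+c_s^2$. By \eqref{Zb}, for large $c$ the shifted process satisfies the event with probability at least $\frac12$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give the required lower bound. Hence $q<1$. \qed

\subsection{The counterexample}

Now $\beta=0$, $S=1\pm\eps$, and all constants are absolute. With Brownian motions extended by zero to negative times, \eqref{Z} becomes
\[
\sZ(t)=\eps\big\{W(t)-G*W(t)\big\}+\tfrac12\big\{W'(t-1+\eps)-W'(t-1-\eps)\big\},
\]
where $W'$ is a standard Brownian motion independent of $W$. On each cell $j\ge2$, the second term takes at least $\lfloor1/(2\eps)\rfloor$ independent $N(0,\eps/2)$ values. By \eqref{two}, $\sL(j+1)-\sL(j-2)\ge\sup_{[j,j+1]}\sZ-\eta$. So for small $\eps$, $\eta\le\sqrt\eps$ and large $T$,
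\[
\E\sL(T)\ge c_1T\sqrt{\eps\log(1/\eps)} .
\]

Let $h=c_2\eps$, and let $g$ be the standard Gaussian vector of the $\lceil T/h\rceil$ normalized increments of $W'$ on the grid $h\mathbb Z_+$. Then $W'$ is the linear interpolation determined by $g$ plus independent Brownian bridges. The function $\varphi(g)=\E(F_T\mid g)=\E(\sL(T)\mid g)$ is convex and Lipschitz. When $g=0$ only the bridges and the term in $W$ remain, so \eqref{lip} gives
\[
\varphi(0)\le CT\big(\sqrt{h\log(1/h)}+\eps\big)\le\tfrac12c_1T\sqrt{\eps\log(1/\eps)},
\]
provided we first fix $c_2$ small and then take $\eps$ small. By Gaussian integration by parts and convexity,
\[
\cov(F_T,|g|^2)=\E\big[g\cdot\nabla\varphi(g)\big]\ge\E\varphi(g)-\varphi(0)\ge\tfrac12c_1T\sqrt{\eps\log(1/\eps)} .
\]
Since $\var|g|^2=2\lceil T/h\rceil$, the Cauchy--Schwarz inequality yields $\DD_{0,\eta}\ge\frac18c_1^2c_2\,\eps^2\log(1/\eps)$. \qed

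\section{Conclusion}\label{sec:conc}

With finite variances alone, the departure ratio of the $GI/GI/s/K$ queue has a limit for every buffer scaling in the QED regime. The BRAVO effect of \cite{DLN} persists for Poisson arrivals with any such service-time law. It is not universal, because nearly deterministic systems can show the opposite effect.

Two questions are not settled here. For non-exponential service and finite $\eta$ we have characterized and bounded $\DD_{\beta,\eta}$, but we have not found a closed form. Also, the inequality $\DD_{\beta,\eta}<\max(c_a^2,c_s^2)$ holds when $2c_a^2+c_s^2>1$ and can fail near the origin, but we do not know the exact set of pairs $(c_a^2,c_s^2)$ for which it always holds.

\appendix
\section{Two maximal inequalities}

\begin{lemma}\label{l:ren}
For all $t,y\ge0$, $\big\|\sup_{t\le u\le v\le t+y}|A(u,v]-\lambda(v-u)|\big\|\le C\sqrt{1+\lambda y}$ from the standard state. From any state, $\|A(t,t+y]\|\le C(1+\lambda y)$.
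\end{lemma}

\begin{proof}
Scale time so that $\lambda=1$. If there is an arrival at time $0$, then
\[
\sup_{u\le y}|A[0,u]-u|\le1+\max_{n\le A[0,y]}\Big|\sum_{i\le n}(\xi_i-1)\Big| .
\]
Here $A[0,y]$ is a stopping time with mean at most $C(1+y)$, so Doob's inequality and Wald's identity give the bound. In general, restart at the first arrival after $t$, at time $t+\alpha$. This gives the second claim. For the first, the delay adds at most $\alpha\wedge y$, and $\E(\alpha\wedge y)^2\le y\,\E\alpha\le Cy$ by Lorden's inequality.
\end{proof}

\begin{lemma}\label{l:chain}
Let $f_1,\dots,f_n$ be independent, nonnegative, right-continuous processes on an interval $I$. Let $\Gamma$ be the sum over $i$ of the supremum and the total variation of $f_i^2$ on $I$. For $r=2,4$,
\[
\Big\|\sup_I\Big|\sum_i(f_i-\E f_i)\Big|\Big\|_{L^r}\le C\,\big\|\sqrt\Gamma\big\|_{L^r}.
\]
If the $f_i$ are indicators of intervals, then $\Gamma$ is at most three times the number of those intervals that meet $I$.
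\end{lemma}

\begin{proof}
By symmetrization it suffices to bound $\sum_i\epsilon_if_i$, with independent random signs $\epsilon_i$. Given the $f_i$, this process is sub-Gaussian for the metric $d$ defined by
\[
d(t,u)^2=\sum_i(f_i(t)-f_i(u))^2\le\sum_i|f_i(t)^2-f_i(u)^2| .
\]
So $I$ is covered by $1+\Gamma/\epsilon^2$ balls of radius $\epsilon$. The diameter of $I$, and the standard deviation at any one point, are at most $\sqrt\Gamma$. Dudley's bound \cite[Section 2.2]{VW} gives a conditional $L^r$ norm of at most $C\sqrt\Gamma$.
\end{proof}

\end{document}
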